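# The Size of the Field in Discrete Quantum Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson, Ortiz, Sabry, and Tai showed that conventional quantum computing emerges locally in a finite field containing an ordered range of $k$ integers, and proposed the size of the field as a measure of resources. We determine how large the range must be. Every algorithm making $T$ queries to $N$ bits, with a bounded number of outcomes, can be reproduced to any fixed accuracy with the same number of queries and $\log k=O(T\log(2N/T))$. This is optimal whenever $T$ is at most a small constant fraction of $N$. Moreover, some problems with a small conventional workspace lose their exponential speedup below this scale. Unstructured search is much cheaper: the optimal range is $k=\Theta(N^3/T^2)$. Grover's speedup therefore costs $k=\Theta(N^2)$, where the earlier construction used $k=N^{\Theta(\sqrt N)}$.

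## I. Introduction

A complex amplitude cannot be stored with finite resources, so it is natural to ask how much of quantum computing survives over a finite field. Modal quantum theory [1] retains superposition and interference, but its computational power appears unphysical. De Beaudrap [2] showed that circuits over a fixed field of characteristic $p$, even unitary ones, decide exactly the counting class $\mathsf{Mod}_p\mathsf P$.

Hanson, Ortiz, Sabry, and Tai [3] avoid this behavior by confining states to a region where a range of $k$ field elements is ordered like the integers. There they recover an inner product and a notion of *cardinal probability*, and they compute ranges that suffice for the Deutsch-Jozsa and Grover algorithms. Their estimates concern particular implementations. They leave open what range a general algorithm needs, and whether any problem requires high precision.

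General discretization results do not settle these questions. Gates may be specified to logarithmic precision [4] or taken to be rational [5], and the matrices generated by several finite gate sets have exact arithmetic descriptions [6]. In all these settings, however, denominators multiply from one gate to the next. Palmer [7] has argued on physical grounds that a different discretization should limit quantum speedups. We know of no improvement on the ranges of Ref. [3], and of no matching lower bounds.

After fixing the framework in Section II, we show in Section III how to round an arbitrary query algorithm without letting its norm grow. The rounding errors are stored in ancillary amplitudes, so the evolution remains exactly unitary. In Section IV we prove that the resulting range is optimal up to a constant in the exponent. Finally, in Section V, we find the optimal ranges for the two problems studied in Ref. [3]. Table I summarizes the results.

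| Task on $N$ oracle bits | Range $k$ in Ref. [3] | Optimal range |
|---|---|---|
| General $T$-query decision algorithm, $T\le cN$ | not given | $(N/T)^{\Theta(T)}$ |
| Deutsch-Jozsa | $4N^3+1$ | $\Theta(N)$ |
| Search with $\Theta(\sqrt N)$ queries | $N^{\Theta(\sqrt N)}$ | $\Theta(N^2)$ |
| Search with $C\sqrt N\le T\le N$ queries | not given | $\Theta(N^3/T^2)$ |

*Table I. Required ordered range. Here $c$ and $C$ are positive absolute constants.*

## II. Fundamentals of Locally Ordered Fields

Let $p\equiv3\pmod 4$ be prime, so that $\mathbb F_{p^2}=\mathbb Z[i]/(p)$. For $k\ge3$ put $\kappa=(k-1)/2$. Following Ref. [3], the *region* in dimension $d$ consists of the vectors whose amplitudes are Gaussian integers $\alpha$, read modulo $p$, with
$$d\,|\alpha|^2\le\kappa. \tag{1}$$
A vector in the region has squared norm at most $\kappa$. Conversely, an integer vector of squared norm $M$ lies in the region whenever
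$$k\ge 2dM+1. \tag{2}$$

We call $p$ *admissible* if $p>(k-1)^2$. Ref. [3] requires $1,\dots,k-1$ to be quadratic residues. Such primes are admissible, because the least nonresidue is below $1+\sqrt p$ [8]. All our results hold for every admissible prime. If the order is simply inherited from the integers, one can take $p=O(k^2)$.

An oracle is a string $x\in\{\pm1\}^N$, and we set $x_0=1$. Each basis vector $|a\rangle$ has a fixed *label* $j(a)\in\{0,\dots,N\}$ and a fixed *output*. A query acts by $O_x|a\rangle=x_{j(a)}|a\rangle$.

A *discrete algorithm with range $k$* on a set $X$ of oracles consists of a nonzero initial vector $\psi_0$ and matrices $G_t$ over $\mathbb F_{p^2}$ with $G_t^\dagger G_t=c_tI$ and $c_t\ne0$. We require that $\psi_0$ and all the states
$$\psi_t(x)=G_tO_x\psi_{t-1}(x),\qquad 1\le t\le T,\quad x\in X,$$
lie in the region. The scalars $c_t$ allow both the unnormalized gates of Ref. [3] and the removal of a common factor.

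The *weight* of an output is the sum of $|\alpha|^2$ over its basis vectors in the final state. This integer, paired with the squared norm, is its cardinal probability. We call their ratio its *probability*.

**Lemma 1.** *In a discrete algorithm, the squared norm $M_t$ of $\psi_t(x)$ is positive and independent of $x\in X$. The vectors $\psi_t(x)/\sqrt{M_t}$ are the states of a conventional $T$-query algorithm.*

*Proof.* Suppose the vectors $u_x=O_x\psi_{t-1}(x)$ have squared norm $M\in[1,\kappa]$, and let $v_x=\psi_t(x)$. The numbers $\|v_x\|^2$ lie in $[0,\kappa]$ and are congruent to $c_tM\not\equiv0$. They therefore have a common positive value $M'$. The Gaussian integer
$$M\langle v_x|v_y\rangle-M'\langle u_x|u_y\rangle$$
is divisible by $p$ and has modulus at most $2\kappa^2<p$, so it vanishes. The two normalized families thus have the same Gram matrix, and a complex unitary carries one to the other. ∎

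We use three standard facts.

1. Every nonnegative integer is a sum of four squares [9].
2. Two linearly independent families in $\mathbb F_p^d$ with the same Gram matrix are related by an orthogonal matrix. This is Witt's theorem [9].
3. After $t$ queries, conventional amplitudes are polynomials of degree at most $t$ in $x$ [10].

We write $x^S=\prod_{j\in S}x_j$, and $\mathbf 1$ for an all-ones vector. The description of query algorithms by Gram matrices, which we use throughout, follows Barnum, Saks, and Szegedy [11].

## III. Discrete Quantum Theory (I): Sufficient Resources

**Theorem 1.** *Let $1\le T\le N$, $0<\varepsilon<1$, and $B=\sum_{j\le T}\binom Nj$. For every conventional $T$-query algorithm with $r$ outputs, there is a discrete $T$-query algorithm on all oracles with*
$$k\le(rB/\varepsilon)^{O(1)}$$
*whose output distribution is, on every oracle, within total variation distance $\varepsilon$ of the original. All its states have the same norm.*

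*Its gates are products of signed permutations and reflections $v\mapsto v-2\,\mathrm{mean}(v)\mathbf 1$ on subsets of the coordinates. Every division is exact, and every intermediate number lies in the ordered range.*

The bound does not depend on the workspace or the gate count of the original algorithm.

### A. Rounding the states

We first replace each complex amplitude by two real amplitudes with the same label and output. The state at time $t$ is then $V_t\chi(x)$, where $\chi(x)=(x^S)_{|S|\le T}$ and $V_t$ is a real matrix with $B$ columns. Columns with $|S|>t$ vanish. By Parseval's identity, every column has norm at most 1.

A query replaces $V_{t-1}$ by a matrix $\sigma V_{t-1}$. Here $\sigma$ moves entry $(a,S)$ to $(a,S\triangle\{j(a)\})$ and fixes the rows with label 0. Unitarity gives
$$V_t^{\mathsf T}V_t=(\sigma V_{t-1})^{\mathsf T}(\sigma V_{t-1}). \tag{3}$$

For each $t$, replace the submatrix $A$ of rows with a given label and output by $(A^{\mathsf T}A)^{1/2}$. This preserves Eq. (3), the zero columns, and the output probabilities. We may therefore assume that there are $d_0=(N+1)rB$ rows.

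Since $d_0>B$, Eq. (3) implies $V_t=U_t\,\sigma V_{t-1}$ for some $U_t\in SO(d_0)$. This group is connected. Hence there is a continuous path $V(s)$ from $\sigma V_{t-1}$ to $V_t$ along which $V(s)^{\mathsf T}V(s)$ is constant.

Set
$$\rho=\lceil\sqrt{d_0}\,\rceil,\qquad Q=\lceil18\,TB^2\rho/\varepsilon^2\rceil,\qquad \Lambda=11\,TBQ\rho .$$
Sample the path so finely that successive matrices $QV(s)$ differ by at most $1/2$ in each entry. Round each sample to the nearest integer matrix, and pass from one rounding to the next by changing one entry at a time.

This produces a sequence of integer matrices $W$, in which each step changes one entry by $\pm1$. Each $W$ is entrywise within 1 of some $QV(s)$, so
$$\bigl|(W^{\mathsf T}W-Q^2V_t^{\mathsf T}V_t)_{SS'}\bigr|\le2Q\rho+\rho^2\le3Q\rho. \tag{4}$$

The main register of our algorithm will hold $W\chi(x)$. Rounding commutes with $\sigma$, so a query takes the last matrix of one sequence to the first matrix of the next. It remains to implement the single-entry changes, which are not orthogonal by themselves.

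### B. Storing the rounding errors

For each set $S$ with $|S|\le T$, we start with $\Lambda$ further coordinates equal to 1. Before query $t\le|S|$, we move them to positions labeled by the $t$-th element of $S$. After $|S|$ queries they all hold $x^S$. They then join a collection of coordinates that we call the *ledger*, which is kept on label 0 during later queries.

Up to sign, each ledger entry will be a *single* $x^S$ or a *pair* $x^S\pm x^{S'}$ with $S\ne S'$. Let $\Gamma$ be the sum of $zz^{\mathsf T}$ over the coefficient vectors $z$ of the ledger entries.

Suppose that we must add a signed monomial $u$ to a main coordinate holding
$$a=u_1+\dots+u_h,$$
a sum of $h\le B(Q+1)$ signed monomials. We take $2h+1$ singles from the ledger and adjust their signs to form the left side of
$$(a,\,-u_1,\dots,-u_h,\,\underbrace{-u,\dots,-u}_{h+1})\;\longleftrightarrow\;(a+u,\;u-u_1,\dots,u-u_h,\;0,\dots,0). \tag{5}$$
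The left side has mean $-u/2$. The reflection therefore adds $u$ to every entry, which gives the right side.

Each new ledger entry $u-u_j$ is zero, a pair, or $2u$. The case $h=1$ of Eq. (5) reads
$$(v,-v,-u,-u)\leftrightarrow(u+v,\,u-v,\,0,\,0).$$
Applied from right to left, it turns two opposite pairs into four singles. With $v=u$, it turns $2u$ into four singles. After each step we apply these two reductions until neither is possible.

The ledger then has exactly $|\Gamma_{SS'}|$ pairs involving $S$ and $S'$. Its number of singles $x^S$ is consequently
$$\Gamma_{SS}-\sum_{S'\ne S}|\Gamma_{SS'}|. \tag{6}$$

We must check that the singles never run out. All gates are orthogonal, so $W^{\mathsf T}W+\Gamma$ is constant along each sequence. By Eq. (4), each entry of $\Gamma$ stays within $6Q\rho$ of its value at the start of that sequence. A query changes $\Gamma$ only by adding $\Lambda$ on the diagonal for the sets that join.

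On the sets that have joined, the entries of $\Gamma-\Lambda I$ thus never exceed $6TQ\rho$ in absolute value. The count (6) is at least
$$\Lambda-6TBQ\rho\ge5BQ\ge2h+1 .$$
After query $t$, only monomials of degree at most $t$ are needed, and all of these have joined. By induction, every step can be performed.

### C. Scale determination

On any oracle, the final main register differs from $QV_T\chi(x)$ by a vector of norm at most $B\rho$. The ledger has squared norm
$$\chi^{\mathsf T}\Gamma\chi\le B\Lambda+6TB^2Q\rho=17\,TB^2Q\rho .$$
The squared distance from the final state to $QV_T\chi(x)\oplus0$ is therefore at most $18\,TB^2Q\rho\le\varepsilon^2Q^2$. The sine of the angle between these vectors is at most $\varepsilon$, and it bounds the total variation distance between their output distributions.

All gates and queries preserve the squared norm $M$, so $M\le4Q^2$ throughout. By Parseval's identity, at most $M$ coordinates hold nonzero polynomials at any time. It suffices to provide $M+B+3$ basis vectors for each combination of label and output, so that
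$$d=(N+1)\,r\,(M+B+3).$$
Since $T$ and $N+1$ are at most $B$, Eq. (2) is satisfied with $k=(rB/\varepsilon)^{O(1)}$.

A reflection adds up its entries, with partial sums at most $d\sqrt M\le\kappa$ in absolute value, and divides exactly by $h+1<p$. It is thus a valid gate over every admissible field. This proves Theorem 1. ∎

Ref. [3] shows that integer rescaling cannot in general give different states a common norm. The ancillary amplitudes remove this obstruction, so our cardinal probabilities can be compared exactly across all oracles and all times.

## IV. Discrete Quantum Theory (II): Necessary Resources

A large dimension forces a large range through Eq. (1). We now prove the stronger statement that the *squared norm* must sometimes be large, whatever dimension is allowed.

Let $n$ be a power of 2, and let $H$ be the orthogonal $n\times n$ Walsh-Hadamard matrix. The *forrelation* [12] of a block $(y,z)\in\{\pm1\}^{2n}$ is
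$$\Phi(y,z)=y^{\mathsf T}Hz/n .$$
The problem $F_{m,n}$ has $m$ blocks, each promised to satisfy $|\Phi|\ge1/4$. It asks for the product of the $m$ signs of $\Phi$.

Conventionally, one query prepares $(y,z)/\sqrt{2n}$. A fixed unitary maps this to $(y+Hz,\,y-Hz)/(2\sqrt n)$, whose first half has probability $(1+\Phi)/2$. One query therefore finds the sign of a block with probability at least $5/8$.

Buhrman, Newman, Röhrig, and de Wolf [13, Theorem 3] showed that $m$ bits, each computed by a bounded-error quantum subroutine, can all be recovered with probability at least $2/3$ using $O(m)$ calls. Thus $O(m)$ queries solve $F_{m,n}$. Alternatively, one can take a majority of $O(\log 2m)$ trials for each block and uncompute it after use. This takes $O(m\log 2m)$ queries and only $O(\log^2(mn))$ qubits.

**Theorem 2.** *There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $m\ge1$. Consider a discrete algorithm on all oracles, with outputs $\pm1$, that makes at most $m\,n^{1/12}/4$ queries. If the correct answer to $F_{m,n}$ has the larger weight on every promised oracle, then the final squared norm satisfies*
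$$k>M\ge n^{m/20}.$$

Only the *order* of the two weights is assumed to be correct, which is exactly the information that cardinal probability is meant to retain.

The proof compares Fourier coefficients with the moments of a forrelated distribution. This method is due to Raz and Tal [14], and Girish, Raz, and Zhan [15] applied it to parities of forrelations. The additional point here is that integer weights obey a classical-looking Fourier bound, with a loss that is paid once for all $m$ blocks.

### A. Integer weights

Tal [16] used the following derivative argument for Boolean functions.

**Lemma 2.** *If $P=\sum_S\hat P(S)x^S$ is integer-valued on the cube, has degree at most $D$, and satisfies $|P|\le M$, then*
$$\sum_{|S|=\ell}|\hat P(S)|\le2^\ell\binom D\ell M^2 .$$

*Proof.* Let $\partial_SP=\sum_{U\supseteq S}\hat P(U)x^{U\setminus S}$. This is the average of $x^SP$ over the variables in $S$, so its values lie in $2^{-\ell}\mathbb Z$. Hence
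$$|\hat P(S)|\le\mathbb E|\partial_SP|\le2^\ell\,\mathbb E(\partial_SP)^2=2^\ell\sum_{U\supseteq S}\hat P(U)^2 .$$
Sum over $S$ and use $\sum_U\hat P(U)^2\le M^2$. ∎

### B. A distribution with small moments

Put $L=n^{1/12}$.

**Lemma 3.** *For large $n$ there is a distribution $\mu$ on blocks with $\Phi\ge1/4$ whose moments of odd degree vanish, and whose moments of degree $1\le\ell\le L$ have absolute value at most $n^{-\ell/5}$.*

*Proof.* Let $g$ be a standard Gaussian vector in $\mathbb R^n$. Given $g$, choose the bits independently with means $\sin g_a$ for $y_a$ and $\sin(Hg)_b$ for $z_b$.

Jointly Gaussian standard variables with correlation $\eta$ satisfy $\mathbb E\sin X\sin Y=e^{-1}\sinh\eta$. Therefore
$$\mathbb E\,\Phi=\frac1{en}\sum_{a,b}H_{ab}\sinh H_{ab}\ge\frac1e .$$
The function $(\sin g)^{\mathsf T}H\sin(Hg)/n$ has Lipschitz constant at most $2/\sqrt n$. By Gaussian concentration [17], it is within $1/30$ of its mean except with probability $e^{-\Omega(n)}$.

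Now replace $\sin g$ by $y$, and then $\sin(Hg)$ by $z$. Each replacement acts on a linear form whose coefficient vector has norm at most $1/\sqrt n$. By Hoeffding's inequality, each changes the value by at most $1/30$ except with probability $e^{-\Omega(n)}$. Since $1/e-1/10>1/4$, we have $\Phi\ge1/4$ with probability $1-e^{-\Omega(n)}$.

Next take index sets $A,A'$ with $|A|+|A'|=\ell$, where $1\le\ell\le\sqrt n/2$. Expanding the sines in exponentials gives
$$\bigl|\mathbb E\,y^Az^{A'}\bigr|=e^{-\ell/2}\,\Bigl|\mathbb E_{s,s'}\;s^A\,s'^{A'}\exp\bigl(-s^{\mathsf T}H_{A,A'}\,s'\bigr)\Bigr|,$$
where $s$ and $s'$ are uniform sign vectors on $A$ and $A'$.

Taylor terms of order below $h=\max(|A|,|A'|)$ average to zero, because they miss one of the signs. The argument of the exponential has modulus at most $\zeta=|A||A'|/\sqrt n$. We have
$$\zeta\le\ell/8,\qquad \zeta/h\le\ell/(2\sqrt n),\qquad h\ge\ell/2 .$$
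The moment is thus at most
$$e^{-\ell/2}e^{\zeta}\frac{\zeta^h}{h!}\le e^{-3\ell/8}\Bigl(\frac{e\ell}{2\sqrt n}\Bigr)^{\ell/2}\le\Bigl(\frac{\ell}{\sqrt n}\Bigr)^{\ell/2}.$$
For $\ell\le L$, this is at most $n^{-5\ell/24}$.

Let $\mu$ be the distribution conditioned on $\Phi\ge1/4$. Conditioning changes each moment by $e^{-\Omega(n)}\le n^{-5L/24}$, and $2n^{-5\ell/24}\le n^{-\ell/5}$ for large $n$. Odd moments vanish because $\mu$ is invariant under $(y,z)\mapsto(-y,-z)$. ∎

### C. Combining the blocks

Let $P(x)$ be the weight of output $+1$ minus the weight of output $-1$. It is integer-valued and bounded by $M$. By Lemma 1, its degree $D$ is at most twice the number of queries, so $D\le mL/2$.

Let $\mu'$ be the image of $\mu$ under $z\mapsto-z$, and put $\nu=(\mu-\mu')/2$. This signed measure has total absolute mass 1, and on its support it has the sign of $\Phi$. Since $P$ is a nonzero integer of the correct sign on every promised oracle,
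$$\nu^{\otimes m}(P)\ge1. \tag{7}$$

Let $\lambda$ be the linear functional that agrees with $\nu$ on monomials of degree at most $L$ and vanishes on all other monomials. It vanishes in degrees 0 and 1, and $|\lambda(x^S)|\le n^{-|S|/5}$ for every $S$.

In each block, write $\nu=\lambda+(\nu-\lambda)$ and expand the tensor product. A term with at least $m/2$ factors $\nu-\lambda$ annihilates $P$, because it detects only monomials of degree greater than $mL/2$. (Degree counting across blocks also underlies the direct product theorems of Ref. [18].)

In the remaining terms, expand $\nu-\lambda$ again. We obtain at most $3^m$ signed terms, each with $\nu$ on fewer than $m/2$ blocks and $\lambda$ on the others.

The $\nu$ factors take a signed average over assignments to their blocks. After any such assignment, Lemma 2 still applies to $P$. The $\lambda$ factors number more than $m/2$, so they detect only degrees $\ell>m$. For these degrees $2^\ell\binom D\ell\le(2eD/\ell)^\ell\le(eL)^\ell$. For large $n$, each term is therefore at most
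$$M^2\sum_{\ell>m}\bigl(eL\,n^{-1/5}\bigr)^\ell\le M^2n^{-m/9}$$
in absolute value. With Eq. (7), this gives $M^2\ge(n^{1/9}/3)^m\ge n^{m/10}$, which proves Theorem 2. ∎

### D. The worst-case range

Let $k^*(N,T)$ be the least range in which every conventional two-output, $T$-query algorithm on $N$ bits can be reproduced with $T$ queries, to within $1/10$ on every oracle.

**Corollary.** *There is a constant $c>0$ such that, for $1\le T\le cN$,*
$$\log k^*(N,T)=\Theta\bigl(T\log(N/T)\bigr).$$

*Proof.* The upper bound follows from Theorem 1 and $B\le(eN/T)^T$.

For the lower bound, choose a constant $C\ge1$ such that $Cm$ conventional queries solve $F_{m,n}$. Put $m=\max(1,\lfloor T/C\rfloor)$, let $n$ be the largest power of 2 with $2mn\le N$, and fix the unused bits to $+1$. Then $T$ conventional queries solve $F_{m,n}$ with probability at least $5/8$. A reproduction within $1/10$ gives the correct answer the larger weight.

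We have $n\ge N/(4T)$. For small $c$, it follows that $n\ge n_0$ and $T\le2Cm\le mn^{1/12}/4$. Theorem 2 now gives $k^*\ge n^{m/20}$. ∎

Theorem 2 also shows that no fixed polynomial range recovers conventional query complexity. For a positive integer $b$, take $m=40b$. The problem $F_{m,n}$ needs only a constant number of conventional queries. Every discrete algorithm on all oracles with $k\le N^b$ needs $\Omega(N^{1/12})$ queries.

## V. Discrete Quantum Computing

Particular problems can be far cheaper than the worst case. In this section, $X$ is the set of oracles allowed by the promise of the problem.

### A. Discrete Deutsch-Jozsa algorithm: linear range

The oracle is promised to be constant or balanced. In dimension $2N$, one query turns $(\mathbf 1,0)$ into $(x,0)$. We then reflect along the vector $(\mathbf 1,-\mathbf 1)$. A balanced oracle gives a state orthogonal to this vector, which stays fixed. A constant oracle gives $(0,\pm\mathbf 1)$. The occupied half determines the answer with certainty, and Eq. (1) holds with
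$$k=4N+1 .$$

Conversely, more than $N/2$ positions must occur as labels. Otherwise some balanced oracle acts exactly like the all-ones oracle. Thus $d>N/2$, and Eq. (1) gives $k>N$. The optimal range is $\Theta(N)$.

### B. Discrete Grover search: quadratic range

We now name an oracle by its unique marked position $x$, and write $e_x$ for the corresponding basis vector.

Canceling common factors cannot make the textbook iteration cheap. After $j$ iterations, its success probability is $P=\sin^2((2j+1)\theta)$, where $\sin^2\theta=1/N$. Hence $2-4P$ is a monic integer polynomial of degree $2j+1$ in $2\cos2\theta=2-4/N$. If $N\ge8$ is a power of 2, this number has denominator exactly $(N/4)^{2j+1}$, which must divide the squared norm. (Diao [19] studies the exactness of Grover's algorithm by related rationality arguments.) We therefore change the iteration.

**Theorem 3.** *For every integer $K\ge1$, a discrete algorithm with $T=\lfloor\pi\sqrt N/4\rfloor$ queries and $k=O(K^2N^2)$ finds a unique marked position with probability $1-O(1/K+1/\sqrt N)$. Every division is exact, and every intermediate number lies in the ordered range.*

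*Proof.* For $0\le t\le T$, put
$$\theta_t=2t/\sqrt N,\qquad b_t=\lfloor K\cos\theta_t\rfloor,\qquad u_t=2\sum_{s<t}b_s .$$
Let $M$ be the largest value of $\|b_t\mathbf 1+u_te_x\|^2$, which does not depend on $x$. By the four-square theorem, we can choose $q_t\in\mathbb Z^4$ so that every state
$$\psi_t(x)=(b_t\mathbf 1+u_te_x,\;q_t)$$
has squared norm $M$. The last four coordinates have label 0.

A query, followed by negation of the first $N$ coordinates, gives
$$v=(-b_t\mathbf 1+u_{t+1}e_x,\;q_t).$$
The difference
$$w=\psi_{t+1}(x)-v=\bigl((b_t+b_{t+1})\mathbf 1,\;q_{t+1}-q_t\bigr)$$
is independent of $x$. If $w=0$, no further gate is needed. Otherwise equality of the norms gives $2\langle w|v\rangle/\langle w|w\rangle=-1$, so reflection along $w$ sends $v$ to $\psi_{t+1}(x)$ for every $x$. All sums involved are at most $4M$ in absolute value, and $k=2(N+4)M+1$ suffices.

Comparing the sum defining $u_t$ with an integral gives
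$$u_t=K\sqrt N\sin\theta_t+O(K+\sqrt N).$$
Hence both $M$ and the final marked weight $(u_T+b_T)^2$ equal $K^2N\bigl(1+O(1/K+1/\sqrt N)\bigr)$. ∎

### C. Discrete search: queries against range

**Theorem 4.** *Every discrete $T$-query algorithm that finds a unique marked position with probability at least $2/3$ has $k=\Omega(N^3/T^2)$. Conversely, there is a constant $C$ such that $k=O(N^3/T^2)$ suffices whenever $C\sqrt N\le T\le N$. The upper bound holds even if there may be no marked position, which the algorithm then reports with certainty.*

*Lower bound.* We combine Ambainis's adversary method [20] with integrality. Let $\Pi_x$ project onto the basis vectors with label $x$. Let $Y$ be the set of positions that label at most $2d/N$ basis vectors, so that $|Y|\ge N/2$.

Every vector $\psi$ in the region satisfies
$$\|\Pi_x\psi\|\le\sqrt{k/N}\quad(x\in Y),\qquad\qquad\sum_x\|\Pi_x\psi\|\le\|\psi\|^2. \tag{8}$$
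The first inequality follows from Eq. (1). The second holds because each $\|\Pi_x\psi\|^2$ is a nonnegative integer.

Consider the sum of $|\langle\psi_t(x)|\psi_t(y)\rangle|/M_t$ over ordered pairs of distinct elements of $Y$. Initially each term equals 1. At the end, success probability $2/3$ forces each term to be at most $2\sqrt2/3$. By Lemma 1, gates leave the sum unchanged. Since $O_xO_y=I-2\Pi_x-2\Pi_y$, Eq. (8) shows that a query changes it by at most
$$\frac4{M_t}\sum_{x\ne y}\|\Pi_x\psi_t(x)\|\,\|\Pi_x\psi_t(y)\|\le4|Y|\sqrt{k/N}.$$
Thus $4T\sqrt{k/N}\ge(1-2\sqrt2/3)(N/2-1)$, as required.

*Searching one block.* Let $n$ be a power of 4. We search $n$ positions, at most one of them marked, using $\tau=C_1\sqrt n$ queries and squared norm $M=6(\tau^2+1)$. Here $C_1$ is a large integer constant. After $t$ queries and the following gate, the state will be $\phi_t$ if nothing is marked, and $\phi_t+\delta_t(x)$ if $x$ is marked.

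For each power $g\le n$ of 4, divide the positions into consecutive *cells* of size $g$. Let $J_g(x,y)$ equal 1 when $x$ and $y$ share a cell, and 0 otherwise. Let $g_t$ be the largest power of 4 not exceeding $\min(n,\max(1,t^2/4))$.

On the $n$ labeled coordinates, $\phi_t$ equals $2\cdot\mathbf 1$. We set $\delta_0=0$. For $t\ge1$, the labeled part of $\delta_t(x)$ is $2t\,e_x$ minus the indicator of the cell of size $g_t$ containing $x$. We will choose the remaining coordinates, all with label 0, so that every state has squared norm $M$ and the vectors $\delta_t(x)$ have Gram matrix
$$\Delta_t=(4t^2+8)I+\sum_{s=0}^{t-1}4(2s+1)J_{g_s}\qquad(t\ge1). \tag{9}$$

This choice is consistent with the queries. The first query produces the differences $-4e_x$, whose Gram matrix is $\Delta_1=16I$. For $t\ge1$ the marked amplitude is $2t+1$, so a query subtracts $2(2t+1)e_x$ from $\delta_t(x)$. This adds
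$$4(2t+1)(I+J_{g_t})=\Delta_{t+1}-\Delta_t$$
to the Gram matrix.

*Realizing the differences.* The labeled coordinates contribute $4t^2I+(g_t-4t)J_{g_t}$ to Eq. (9). The remainder is $\gamma_tJ_{g_t}$ plus a nonnegative integer combination of the matrices $J_g$ and, when $g_t>1$, the matrix $4J_{g_t/4}-J_{g_t}$. Here
$$\gamma_t=4t-g_t+\sum_{s<t,\;g_s=g_t}4(2s+1)+\sum_{s<t,\;g_s=g_t/4}(2s+1).$$
Every $s$ with $\lfloor t/2\rfloor\le s<t$ occurs in one of these sums, and $g_s=n$ for $s\ge2\sqrt n$. It follows that
$$\max\bigl(t^2/2+3,\;4t^2-17n\bigr)\le\gamma_t\le4t^2+4t. \tag{10}$$

Put $a=\lfloor\sqrt{\gamma_t-1}\rfloor$. We give each cell of size $g_t$ two coordinates. On them, $\delta_t(x)$ equals $(a,1)$ if $x$ lies in the cell and vanishes otherwise. This contributes $(a^2+1)J_{g_t}$.

The matrix $J_g$ is a Gram matrix of integer vectors with one coordinate per cell. Likewise $4J_{g/4}-J_g$ needs three coordinates per cell, given by the three nonconstant Walsh functions on its quarters. By the four-square theorem, any nonnegative integer multiple of either matrix needs only four times as many coordinates. Since $\sum_gn/g=O(n)$, all remaining terms fit in $O(n)$ coordinates. We let $\phi_t$ vanish on these.

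*Realizing the norms.* Since $\|\delta_t(x)\|^2=8t^2+8$, equal norms require $\langle\phi_t|\delta_t(x)\rangle=-4t^2-4$. The labeled coordinates contribute $4t-2g_t$. On the two coordinates of every cell, we therefore give $\phi_t$ the integer value $\beta=(\beta_1,\beta_2)$, where
$$a\beta_1+\beta_2=-(4t^2+4t+4-2g_t),\qquad|\beta_2|\le a/2 .$$
The right side has absolute value at most $4(t+1)^2$, so
$$\|\beta\|^2\le\Bigl(\frac{4(t+1)^2}a+\frac12\Bigr)^2+\frac{a^2}4 .$$

By Eq. (10), $a=\Theta(t)$ and $\|\beta\|^2=O(t^2)$. For $t\le5\sqrt n$, the $n/g_t$ cells together contribute $O(n)$, because $g_t\ge\min(n,t^2/16)$. For larger $t$ there is one cell and $a^2=4t^2+O(n+t)$, which gives $\|\beta\|^2\le5t^2+O(n+t)$.

In either case, the squared norm assigned to $\phi_t$ so far is at most $5\tau^2+O(n+\tau)$. This is below $M-1$ when $C_1$ is large. We complete it to $M$ with one coordinate equal to 1 and four further integer coordinates, on all of which $\delta_t(x)$ vanishes. We complete $\phi_0$ in the same way.

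*Realizing the gates.* The family of states just after a query has the same Gram matrix as the next prescribed family. Both families are linearly independent modulo $p$. Indeed, consider a linear relation among $\phi_t$ and the differences. The coordinate equal to 1 forces the coefficient of $\phi_t$ to vanish. The entries $(a,1)$ force the other coefficients to sum to zero in each cell. The labeled coordinates then show that each coefficient, multiplied by $2t$ (or by $2t+2$ after the query), vanishes. For the differences $-4e_x$ after the first query, independence is immediate.

Witt's theorem now supplies the required orthogonal gate over $\mathbb F_p$. Unlike the gates of Theorems 1 and 3, its entries may be arbitrary field elements.

*Searching all blocks.* At the end of a block, put $f(x)=2\phi_\tau+3\delta_\tau(x)$. Our choice of $M$ gives
$$3\bigl(\phi_\tau+\delta_\tau(x)\bigr)=\phi_\tau+f(x),\qquad\langle\phi_\tau|f(x)\rangle=0 .$$
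We process $\lceil N/n\rceil$ blocks in turn, padding the last with positions of label 0. While one block is being processed, the state is:

- $3\phi_t$, if there is no mark or the mark lies in a later block;
- $3(\phi_t+\delta_t(x))$, if the mark $x$ lies in the current block;
- $\phi_t\oplus f(x)$, if $x$ lies in an earlier block, with $f(x)$ stored on label-0 coordinates reserved for that block.

The vectors $f(x)$ are linearly independent modulo $p$ and orthogonal to $\phi_\tau$. Each step, including the passage between blocks, thus preserves the Gram matrix and the independence of the distinct states. Witt's theorem applies again.

After the last block has been stored, the storage copy of the labeled coordinate $x$ outputs $x$. All other coordinates output "none." The entry of $f(x)$ on that coordinate is $6\tau+1$, so the success probability is at least
$$\frac{(6\tau+1)^2}{54(\tau^2+1)}\ge\frac23\qquad(\tau\ge3).$$

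For $n\le N$, the dimension is $O(N)$, the squared norm is $O(n)$, and there are at most $2C_1N/\sqrt n$ queries. Choose the least power $n$ of 4 for which this is at most $T$. Then $n\le16C_1^2N^2/T^2$, which is at most $N$ when $T\ge4C_1\sqrt N$. Equation (2) gives $k=O(Nn)=O(N^3/T^2)$. ∎

## VI. Conclusions

The ordered range of a discrete quantum theory is a resource with matching upper and lower bounds. In the worst case, a $T$-query computation needs $\Theta(T\log(N/T))$ bits per field element. Some problems with a small conventional workspace need precision of nearly this order, and extra dimensions cannot replace it. Search, by contrast, reaches its full quantum speedup with a range of order $N^2$, and smaller ranges cost queries according to $kT^2=\Theta(N^3)$.

These statements concern queries and range. The general construction may use many more gates and dimensions than the algorithm it reproduces, and we have not tried to minimize either. We also leave open the constant in the worst-case exponent, and whether a polynomial range permits search in $O(\sqrt N)$ queries when the number of marked positions is unrestricted.

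## References

[1] B. Schumacher and M. D. Westmoreland, *Modal quantum theory*, Found. Phys. **42**, 918 (2012).

[2] N. de Beaudrap, *On computation with 'probabilities' modulo k*, arXiv:1405.7381.

[3] A. J. Hanson, G. Ortiz, A. Sabry, and Y.-T. Tai, *Discrete quantum theories*, arXiv:1305.3292.

[4] E. Bernstein and U. Vazirani, *Quantum complexity theory*, SIAM J. Comput. **26**, 1411 (1997).

[5] L. M. Adleman, J. DeMarrais, and M.-D. A. Huang, *Quantum computability*, SIAM J. Comput. **26**, 1524 (1997).

[6] M. Amy, A. N. Glaudell, and N. J. Ross, *Number-theoretic characterizations of some restricted Clifford+T circuits*, Quantum **4**, 252 (2020).

[7] T. Palmer, *Solving the mysteries of quantum mechanics: Why nature abhors a continuum*, arXiv:2602.16382.

[8] I. Niven, H. S. Zuckerman, and H. L. Montgomery, *An Introduction to the Theory of Numbers*, 5th ed. (Wiley, 1991), Chap. 3.

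[9] J.-P. Serre, *A Course in Arithmetic* (Springer, 1973), Chap. IV.

[10] R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, *Quantum lower bounds by polynomials*, J. ACM **48**, 778 (2001).

[11] H. Barnum, M. Saks, and M. Szegedy, *Quantum query complexity and semi-definite programming*, Proc. IEEE Conference on Computational Complexity (2003).

[12] S. Aaronson and A. Ambainis, *Forrelation: A problem that optimally separates quantum from classical computing*, SIAM J. Comput. **47**, 982 (2018).

[13] H. Buhrman, I. Newman, H. Röhrig, and R. de Wolf, *Robust polynomials and quantum algorithms*, arXiv:quant-ph/0309220.

[14] R. Raz and A. Tal, *Oracle separation of BQP and PH*, Proc. STOC (2019).

[15] U. Girish, R. Raz, and W. Zhan, *Lower bounds for XOR of Forrelations*, arXiv:2007.03631.

[16] A. Tal, *Tight bounds on the Fourier spectrum of AC⁰*, ECCC Report TR14-174.

[17] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford, 2013). We use the fact that a function of a standard Gaussian vector with Lipschitz constant $b$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2b^2)}$. Hoeffding's inequality gives the same bound for a linear form in independent $\pm1$ variables whose coefficient vector has norm $b$.

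[18] A. A. Sherstov, *Strong direct product theorems for quantum communication and query complexity*, SIAM J. Comput. **41**, 1122 (2012).

[19] Z. Diao, *Exactness of the original Grover search algorithm*, arXiv:1010.3652.

[20] A. Ambainis, *Quantum lower bounds by quantum arguments*, J. Comput. Syst. Sci. **64**, 750 (2002).
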